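# Logarithmic density correction to the decay of a unitary Bose gas

Claude

*Autonomous unpublished manuscript*

**Abstract.** We calculate how the particle-loss and heating rates of a thermal Bose gas on a Feshbach resonance depart from the three-body laws as the phase-space density $z$ grows. Dimensional analysis suggests a first correction of order $z$; we find that it is of order $z\ln(1/z)$. In units of the three-body upper bound, the loss coefficient gains $Cz\ln(1/z)$, where $C\approx13.3-1.5\,\zeta^2$ and $\zeta\le1$ is the short-range loss probability. It also gains a term of order $z$ that oscillates log-periodically with density. We obtain both terms analytically, leaving one density-independent constant undetermined at this order. The logarithm comes mainly from shallow Efimov trimers, each of which forms at the same universal rate. As a result, the four-body loss coefficient has no unitary limit, the heating exponent is lowered, and the correction is nearly the same for all species.

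---

Near a Feshbach resonance the s-wave scattering length $a$ can be made much larger than the thermal wavelength $\lambda=h/\sqrt{2\pi mk_{\rm B}T}$ of a gas with atomic mass $m$ and temperature $T$. In this unitary regime bosons support an infinite series of Efimov trimers [1], and they recombine quickly into deeply bound molecules. The resulting loss and heating decide which many-body properties of the gas can be measured.

The leading behaviour at low density is well established. Rem *et al.* [2], building on Ref. [3], solved the thermal three-body problem at unitarity and tested it in $^7$Li. Fletcher *et al.* [4] measured the loss and heating laws in $^{39}$K and found a loss coefficient about $0.3$ times the theoretical maximum. Later tests used $^{133}$Cs [5] and box-trapped gases [6], and Laurent *et al.* [7] calculated how losses distort the momentum distribution. Four-body recombination into trimers has been calculated near zero energy at finite $a$ [8]. In the unitary gas it has been neglected as being smaller by one power of $z=n\lambda^3$, where $n$ is the density [2]. To our knowledge, the density dependence of the thermal loss coefficient at unitarity has not been derived.

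We write the loss rate of a homogeneous gas as

$$
\dot n=-\zeta_{\rm eff}\,L_3^{\rm M}\,n^3,\qquad L_3^{\rm M}=9\sqrt3\,\hbar\lambda^4/m, \tag{1}
$$

where $L_3^{\rm M}$ is the three-body upper bound. From here on $\hbar=m=k_{\rm B}=1$, so $\lambda^2=2\pi/T$. Let $\eta$ be the Efimov width parameter and $s_0=1.00624$, and define

$$
\xi=e^{-2\eta},\qquad \zeta=1-\xi^2,\qquad q=e^{-2\pi s_0}\approx0.0018 .
$$

For $z\to0$, $\zeta_{\rm eff}$ tends to [2]

$$
\zeta_0=\int_0^\infty\frac{dE}{T}\,e^{-E/T}\,\mathcal T(E),\qquad
\mathcal T(E)=\frac{\zeta(1-q)}{\left|1-\xi\sqrt q\,(E/E_*)^{-is_0}\right|^2}. \tag{2}
$$

Here $E_*$ is the binding energy of any one trimer at $\eta=0$. The absorption probability $\mathcal T\le1$ stays within 9% of $\zeta$. Setting $\mathcal T=\zeta$ gives the $1/T^2$ law of Refs. [2,4]. It also gives $NT^\beta={\rm const}$, with $\beta=9/5$, for $N$ atoms in a harmonic trap.

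In this Letter, we show that at fixed $T$ and $\eta>0$

$$
\boxed{\;\zeta_{\rm eff}=\zeta_0+z\left[\,C\ln\frac1z+F(z)+B\,\right]\;} \tag{3}
$$

with a remainder of order $z^{3/2}$, up to logarithms. The coefficient is $C=C_3-C_2$, where

$$
C_3=\frac{24\sqrt3\,s_0}{\pi}\left[1-\frac{q\,\zeta^2}{(1-\xi^2q)^2}\right]\approx13.3,\qquad C_2\approx1.44\,\zeta^2 . \tag{4}
$$

The exact $C_2$ is given in Eq. (17). The function $F$, given in Eq. (13), is periodic in $\ln z$. The constant $B$ depends on temperature and species but not on density. It requires the full four-body problem, and we do not calculate it. We also derive the corresponding laws for the four-body loss coefficient and for $\beta$.

We consider zero-range interactions and assume that recombination products leave the gas. We also assume that no cluster of four or more atoms is accidentally tuned to a threshold resonance. The gas is quasi-stationary, with $n$ and $T$ defined by its instantaneous particle and energy densities. Our derivation is a resummed density expansion of the kind used for transport in classical gases [9]. It is controlled by power counting in $z$, as is usual in kinetic theory, and is not a mathematical convergence proof.

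We first identify all the processes that contribute to $\dot n$ at order $z^4$. Fix a time $\tau$ that is a large multiple of $1/T$. We call a collision completed within $\tau$ an *event*. The atoms that travel together from one event to another form a *line*. A line with two or more atoms that lasts for $t\gg\tau$ is a cluster with internal energy $\lesssim1/t$. Any collision history is then a graph of events $v$, involving $k_v\ge2$ atoms, and lines $e$, carrying $k_e$ atoms.

When the lines last for a time of order $t$, the weight of a graph follows from four rules:

- Each atom drawn from the gas gives $z$. There are $\sum_vk_v-\sum_ek_e$ such atoms.
- Each event except the last gives a time integral, and hence $t$.
- Each independent loop requires freely moving objects to meet again, and gives $t^{-3}$.
- Each line gives $t^{-d_k}$, the probability that its $k$ atoms return to within $\lambda$ of each other.

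Trivially $d_1=0$, and we show below that $d_2=1$ and $d_3=2$. In general $d_k=2+2\,{\rm Re}\,s$, where $s$ is the hyperradial exponent of the cluster. Our no-resonance assumption means that ${\rm Re}\,s\ge0$, and so $d_k\ge2$, for $k\ge4$.

Collisions with the rest of the gas damp each line and cut off its duration at $t\sim1/(zT)$. A connected graph with $M$ events and $\ell$ loops has $M-1+\ell$ lines. Its long-time part is therefore of order $z^p$, up to logarithms, with

$$
p=2+2\ell+\sum_v(k_v-2)+\sum_e(1+d_{k_e}-k_e). \tag{5}
$$

Regions in which some lines are short are counted in the graphs where those lines are contracted into events.

The last sum in Eq. (5) vanishes for lines with $k_e\le3$. A larger line lowers it by at most $k_e-3$, but the event receiving such lines adds at least one more than this to the first sum. The earliest event that emits such a line adds at least two. Graphs with larger lines thus have $p\ge5$.

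Every graph ends with the absorption being counted, which involves at least three atoms. Lossless collisions leave the thermal state unchanged, so a graph with more than one event cancels unless it also contains an earlier absorption. Hence $p=3$ is the single three-body event of Eq. (2), and $p=4$ leaves four possibilities:

(i) a single four-atom event;

(ii) two three-body absorptions joined by a chain of one-atom lines and binary collisions;

(iii) two such absorptions joined by a three-atom line;

(iv) two such absorptions joined by a two-atom line.

A cluster line cannot end in a binary event, since the interactions within the cluster are already part of the line.

Term (i), which includes the local statistical and virial corrections, is proportional to $n^4$. Term (ii) is the feedback of the distortion studied in Ref. [7]. It contains two loss rates and the inverse of the linearised collision operator, whose zero modes are removed by using the instantaneous $n$ and $T$. It is also proportional to $n^4$. Both therefore enter only $B$, and all other density dependence comes from (iii) and (iv).

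To evaluate these, consider a near-threshold cluster of $k=2$ or $3$ atoms moving with velocity $\mathbf V$. Its size, $\sqrt t$, is much larger than $\lambda$, so a passing atom scatters off one constituent at a time. This is the impulse limit, used for large dimers in Ref. [10]. The chance of involving two constituents is of order $\lambda/\sqrt t\sim\sqrt z$, which sets the remainder in Eq. (3).

At relative speed $u$ the unitary cross section is $32\pi/u^2$. A collision transfers momentum $\sim1/\lambda$ and removes the cluster from the threshold region. The breakup rate is therefore

$$
\gamma=32\pi k\,n\left\langle|\mathbf v-\mathbf V|^{-1}\right\rangle_{\mathbf v}, \tag{6}
$$

where $\mathbf v$ is the thermal velocity of the passing atom.

By detailed balance, the reverse collisions feed the Gibbs state at the same rate. Near threshold its internal Boltzmann factor is the identity. Every internal state, bound or unbound, then has occupation $f_k=z^ke^{-kV^2/2T}$, and hence density $k^{3/2}z^k/\lambda^3$. The internal density matrix obeys

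$$
\dot\rho=-i(H\rho-\rho H^\dagger)-\gamma(\rho-f_k\mathbb 1),\qquad H=H_0-\tfrac i2|b\rangle\langle b| . \tag{7}
$$

Here $H_0$ is Hermitian, and $|b\rangle\langle b|$ describes absorption, which has rank one in both cases.

The stationary solution has a deficit

$$
f_k\mathbb 1-\rho=f_k\int_0^\infty dt\,e^{-\gamma t}\,e^{-iHt}|b\rangle\langle b|e^{iH^\dagger t}.
$$

The part $t>\tau$ of this deficit changes the absorption rate $\langle b|\rho|b\rangle$ by

$$
-f_k\int_\tau^\infty dt\,e^{-\gamma t}|A(t)|^2,\qquad A(t)=\langle b|e^{-iHt}|b\rangle . \tag{8}
$$

To convert an event rate per volume into $\zeta_{\rm eff}$, we divide it by $L_3^{\rm M}n^3/3=3^{3/2}z^3/\lambda^5$.

We now calculate $A(t)$ for three atoms. Only the Efimov channel reaches short distances, and its hyperradial Hamiltonian is $-\partial_R^2-(s_0^2+\frac14)/R^2$ [1,2]. With $R_0$ the three-body parameter, the waves

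$$
e_\pm=(R/2s_0)^{1/2}(R/R_0)^{\pm is_0}
$$

carry unit outward and inward flux and have Wronskian $e_-e_+'-e_-'e_+=i$. The lossy boundary condition selects $u_<=e_--\xi e_+$, whose net inward flux is $\zeta$. At complex energy $\varepsilon$, the solution that decays at large $R$ is $\sqrt R\,K_{is_0}(\sqrt{-\varepsilon}\,R)$. At small $R$ it is proportional to

$$
u_>=e_+-\sigma e_-,\qquad \sigma=(-\varepsilon/E_*)^{-is_0}.
$$

We impose the boundary condition at a radius $R_c\to0$ chosen so that $(R_c/R_0)^{is_0}=1$. Then $|b\rangle=\sqrt\zeta\,|R_c\rangle/u_<(R_c)$. At this radius the Green function $(\varepsilon-H)^{-1}$ equals $u_<u_>/[i(1-\xi\sigma)]$, and $u_>/u_<=(1-\sigma)/(1-\xi)$. It follows that

$$
1-\int_0^\infty dt\,e^{i\varepsilon t}A(t)=\frac{\sigma-\xi}{1-\xi\sigma}=-\xi+\zeta\sum_{l\ge1}\xi^{l-1}\sigma^l . \tag{9}
$$

For real $\varepsilon=E>0$, one minus the squared modulus of Eq. (9) is $\mathcal T(E)$, in agreement with Eq. (2).

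The inverse Laplace transform of $(-i\varepsilon)^{-\mu}$ is $t^{\mu-1}/\Gamma(\mu)$. For $t>0$ this gives

$$
A(t)=-\frac1t\sum_{l\ge1}A_l\,(E_*t)^{ils_0},\qquad
A_l=\frac{\zeta\,\xi^{l-1}e^{-\pi ls_0/2}}{\Gamma(ils_0)} . \tag{10}
$$

The series converges absolutely for $\eta>0$, and it confirms $d_3=2$. The function $t^2|A|^2$ is periodic in $\ln t$, with Fourier coefficients $c_j=\sum_{l\ge1}A_lA_{l+j}^*$. Using $|\Gamma(iy)|^{-2}=y\sinh(\pi y)/\pi$, its mean is

$$
c_0=\frac{s_0\zeta^2}{2\pi}\sum_{l\ge1}l\,\xi^{2l-2}(1-q^l)=\frac{s_0}{2\pi}\left[1-\frac{q\,\zeta^2}{(1-\xi^2q)^2}\right]. \tag{11}
$$

The value of Eq. (8) at $\gamma=0$ belongs to the isolated three-body problem and is already included in $\zeta_0$. The density correction is $f_3$ times

$$
\int_\tau^\infty\! dt\,(1-e^{-\gamma t})|A|^2
=\gamma\Big[c_0\ln\frac1{\gamma\tau}-2\,{\rm Re}\sum_{j\ge1}c_j\,\Gamma(-1-ijs_0)\Big(\frac{\gamma}{E_*}\Big)^{ijs_0}+{\rm const}\Big]+O(\gamma^2\tau). \tag{12}
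$$

Here we integrated each harmonic separately, and the constant does not depend on $\gamma$.

It remains to average over $\mathbf V$, which has variance $T/3$ per component. The velocity $\mathbf v-\mathbf V$ then has variance $4T/3$, so Eq. (6) gives the mean rate $\bar\gamma=48\sqrt3\,z/\lambda^2$. The correction to $\zeta_{\rm eff}$ is $\lambda^2$ times the average of Eq. (12). We obtain $C_3=48\sqrt3\,c_0$, as stated in Eq. (4), and

$$
F(z)=-96\sqrt3\;{\rm Re}\sum_{j\ge1}c_j\,\Gamma(-1-ijs_0)\left\langle\frac{\gamma}{\bar\gamma}\Big(\frac{\gamma}{E_*}\Big)^{ijs_0}\right\rangle_{\mathbf V}. \tag{13}
$$

Since $\gamma\propto n$, this function repeats when the density changes by a factor $e^{2\pi/s_0}\approx515$. Log-periodicity in density has also been predicted for quenched degenerate gases [11], where the relevant energy scales as $n^{2/3}$. Here that energy is the collision rate.

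The limit $\eta\ll1$ provides a check and a simple interpretation. A trimer with binding energy $E_{\rm tri}$ then has a narrow width $\gamma_{\rm tri}=4\eta E_{\rm tri}/s_0$. By Eq. (7), its decay flux is $f_3\gamma\gamma_{\rm tri}/(\gamma+\gamma_{\rm tri})$. Every trimer with $\gamma_{\rm tri}\gg\gamma$ and $E_{\rm tri}\ll T$ is thus formed, and then lost, at the same rate per volume:

$$
3^{3/2}z^3\bar\gamma/\lambda^3=432\,\lambda^7n^4 . \tag{14}
$$

This rate depends on neither $E_{\rm tri}$ nor $\eta$. There are $(s_0/2\pi)\ln(\eta T/\gamma)$ such trimers, which reproduces $C_3$. Poisson summation over the trimers gives the first harmonic of $F$ an amplitude close to $48\sqrt3\,s_0/\sinh(\pi s_0)\approx7$, in agreement with Eq. (13).

We next turn to process (iv). Two atoms near threshold have $H_0=-\partial_r^2$, with a Neumann condition at separation $r=0$. Their propagator from contact is

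$$
\langle r|e^{-iH_0t}|0\rangle=e^{ir^2/4t}/\sqrt{i\pi t}. \tag{15}
$$

Thus $d_2=1$. The same slow return produces a logarithmic singularity in the contact correlations of resonant gases [12].

The pair is absorbed when it meets a third, thermal atom. At unitarity the hyperangular channels decouple, and only the Efimov channel, with real angular function $\phi$, is attenuated. The three-body scattering matrix therefore satisfies

$$
1-S^\dagger S=1-SS^\dagger=\mathcal T\,|\phi\rangle\langle\phi| .
$$

The deficit left by an absorption thus has the same form as the absorption operator, as required by Eq. (7).

This deficit is an outgoing wave, located at $R=2\sqrt E\,t$. Write $r=R\sin\alpha$, and let $\chi\,d\alpha$ be the probability in the state $\phi$ that one of the three pairs has $\alpha$ within $d\alpha$ of zero. For $r\ll R$ the wave has phase $e^{ir^2/4t}$ and density $\chi/(2\sqrt E\,t)$ per unit $r$. Comparison with Eq. (15) shows that each absorption removes the pair state $(\pi\chi/2\sqrt E)\,|0\rangle\langle0|$.

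To find $\chi$, impose $\partial_\alpha\ln(\phi\sin2\alpha)=-x$ at each pair contact. The angular eigenvalue $-s^2$ then obeys Efimov's equation

$$
s\cosh\frac{\pi s}2-\frac8{\sqrt3}\sinh\frac{\pi s}6=x\sinh\frac{\pi s}2 .
$$

First-order perturbation theory gives $\chi=ds^2/dx$ at $x=0$, so

$$
\chi=\frac{2s_0\sinh\frac{\pi s_0}2}{\cosh\frac{\pi s_0}2+\frac{\pi s_0}2\sinh\frac{\pi s_0}2-\frac{4\pi}{3\sqrt3}\cosh\frac{\pi s_0}6}=1.358 .
$$

As a check, we project the removed pair state onto a shallow dimer, whose radial density at contact is $2/a$. The resulting branching ratio, $\pi\chi/(a\sqrt E)$, reproduces Eq. (S12) of the supplement to Ref. [2].

The three-body event rate at total momentum $\mathbf P$ is $f_3\,e^{-E/T}\,\mathcal T\,d^3P\,dE/(2\pi)^4$. Let $\mathbf Q=2\mathbf V$ be the pair momentum, $\mathbf v$ the velocity of the third atom, and $u=|\mathbf v-\mathbf V|$. Then $E=u^2/3$ and $d^3P\,dE=9\,d^3Q\,d^3v/(16\pi u)$. Multiplying by $\pi\chi/2\sqrt E$ and integrating over $\mathbf v$ gives $|b\rangle\langle b|=w\,|0\rangle\langle0|$, with

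$$
w=\frac{9\sqrt3\,\pi^2}{8}\,\chi\,n\left\langle\frac{\mathcal T(u^2/3)}{u^2}\right\rangle_{\mathbf v}. \tag{16}
$$

Further three-body encounters affect the deficit at a rate $\sim w/\sqrt t\sim\sqrt z\,\gamma$, which is negligible at our order. Hence $|A|^2=w^2/(\pi t)$, and Eq. (8) equals $-(f_2w^2/\pi)[\ln(1/\gamma\tau)+{\rm const}]$. Averaging over $\mathbf V$, now with variance $T/2$, gives the term $-C_2z\ln(1/z)$, where

$$
C_2=\frac{27\sqrt6\,\pi}{128}\,\chi^2T^2\left\langle\frac{\mathcal T(u^2/3)\,\mathcal T(u'^2/3)}{u^2\,u'^2}\right\rangle . \tag{17}
$$

Here $\mathbf u$ and $\mathbf u'$ are the velocities of two independent thermal atoms relative to the pair. They have variance $3T/2$ and correlation coefficient $1/3$.

For Gaussian vectors $\mathbf x,\mathbf y$ with unit variance and correlation $c$,

$$
\left\langle\frac1{x^2y^2}\right\rangle=\int_0^\infty\!\!\int_0^\infty\frac{d\mu\,d\nu}{[1+2\mu+2\nu+4(1-c^2)\mu\nu]^{3/2}}=\frac{\arcsin c}{c\sqrt{1-c^2}} . \tag{18}
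$$

Setting $\mathcal T=\zeta$ in Eq. (17) then gives

$$
C_2=\frac{27\sqrt3\,\pi}{64}\,\chi^2\arcsin\!\Big(\frac13\Big)\,\zeta^2=1.44\,\zeta^2 .
$$

This completes the derivation of Eq. (3). Since $\mathcal T\le1$, we always have $C_2\le1.44$ and $C_3\ge13.29$. Thus $11.8<C<13.4$ for every species.

The same calculation applies slightly off resonance, at $a<0$ with $|a|\gg\lambda$. The return probabilities keep their unitary form for $t\ll a^2$. For $t\gg a^2$ they follow the ordinary threshold laws, $t^{-3}$ for pairs and $t^{-6}$ for triples. If $z\to0$ is taken first, both logarithmic integrals therefore end at $t\sim a^2$. Restoring units, the coefficient in $\dot n=-L_3n^3-L_4n^4$ is

$$
L_4=9\sqrt3\,C\,\frac{\hbar\lambda^7}{m}\left[\ln\frac{a^2}{\lambda^2}+O(1)\right]. \tag{19}
$$

Unlike $L_3$, the four-body coefficient does not saturate as $|a|\to\infty$. Its growth is stopped only by collisions with the rest of the gas.

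Finally, we calculate the heating, again setting $\mathcal T=\zeta$. Let $\epsilon T$ be the mean energy removed per event, and define $\beta=-d\ln N/d\ln T$. In a homogeneous gas the energy density is $3nT/2$, up to regular corrections of relative order $z$, so $1/\beta=1-2\epsilon/9$. The leading three-body process has $\epsilon=5/2$.

In the logarithmic part of process (iii) the internal energy is negligible, and the energy removed is $3V^2/2$, weighted by $\gamma$. We decompose $\mathbf V$ into $(\mathbf V-\mathbf v)/4$ and an independent Gaussian of variance $T/4$. With the weight $1/u$ we have $\langle u^2\rangle=8T/3$, so $\langle V^2\rangle=11T/12$ and $\epsilon=11/8$.

In process (iv), nine Gaussian velocity components carry a weight of degree $-4$. The four atoms therefore have mean energy $5T/2$. From this we subtract the energy of the atom that takes part only in the first event. Giving that atom its own temperature $T'$, its mean energy is $T\,[\frac32+\partial\ln\langle u^{-2}u'^{-2}\rangle/\partial\ln T']$, which Eq. (18) evaluates to $0.778\,T$. Hence

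$$
\epsilon=\frac{11}8+\frac1{6\sqrt2\arcsin(1/3)}=1.722 .
$$

Weighting the three values of $\epsilon$ by their rates in Eq. (3) gives

$$
\frac1\beta=\frac49+\frac{3.33-0.25\,\zeta^2}{\zeta}\,z\ln\frac1z+O(z). \tag{20}
$$

For a harmonic trap we additionally assume local rates and a uniform temperature, as in Refs. [2,4,5]. Then $1/\beta=1-\epsilon/9$. The potential energy adds $3/2$ to $\epsilon$ for the $n^3$ process and $9/8$ for the $n^4$ processes. The $n^3$-weighted mean of $z$ is $(3/4)^{3/2}z_0$, where $z_0$ is the peak value. Therefore

$$
\frac1\beta=\frac59+\frac{1.44-0.12\,\zeta^2}{\zeta}\,z_0\ln\frac1{z_0}+O(z_0). \tag{21}
$$

The expansion requires $\bar\gamma\approx13\,zT\ll\zeta T$. The $^{39}$K measurements [4] start at $z_0\approx0.06$, outside this range, so we do not use our results to reinterpret them. The $^7$Li measurements [2] reach $z_0=7\times10^{-4}$, which is inside it.

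For $\zeta=0.3$ and $z=10^{-3}$, the term $Cz\ln(1/z)$ is 30% of $\zeta$. Using $\zeta T/\bar\gamma$ as the argument of the logarithm, which amounts to a guess for $B$, gives 14%. For $\eta\to\infty$ we have $\zeta_0=0.998$, and at $z=10^{-4}$ the logarithm adds $0.011$. The observed loss coefficient then exceeds $L_3^{\rm M}$ unless $B\lesssim-90$. The change of $(\zeta_{\rm eff}-\zeta_0)/z$ between two densities at equal temperature is predicted without knowledge of $B$.

In conclusion, we have derived the leading correction to the loss and heating laws of the thermal unitary Bose gas, and the full density dependence of its loss rate at order $z^4$. The correction is logarithmically enhanced because collisions populate a growing number of Efimov trimers as the gas is diluted. Its coefficient hardly depends on $\zeta$, so it is relatively largest in the species with the smallest three-body loss. The remaining constant $B$ is a target for thermal four-body calculations.

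---

[1] V. Efimov, Phys. Lett. B **33**, 563 (1970).

[2] B. S. Rem *et al.*, Phys. Rev. Lett. **110**, 163202 (2013), and Supplemental Material.

[3] E. Braaten, H.-W. Hammer, D. Kang, and L. Platter, Phys. Rev. A **78**, 043605 (2008).

[4] R. J. Fletcher, A. L. Gaunt, N. Navon, R. P. Smith, and Z. Hadzibabic, Phys. Rev. Lett. **111**, 125303 (2013).

[5] U. Eismann *et al.*, Phys. Rev. X **6**, 021025 (2016).

[6] C. Eigen, J. A. P. Glidden, R. Lopes, N. Navon, Z. Hadzibabic, and R. P. Smith, Phys. Rev. Lett. **119**, 250404 (2017).

[7] S. Laurent, X. Leyronas, and F. Chevy, Phys. Rev. Lett. **113**, 220601 (2014).

[8] J. von Stecher, J. P. D'Incao, and C. H. Greene, Nature Physics **5**, 417 (2009); Y. Wang and B. D. Esry, Phys. Rev. Lett. **102**, 133201 (2009); N. P. Mehta *et al.*, Phys. Rev. Lett. **103**, 153201 (2009); A. Deltuva, arXiv:1201.2326.

[9] J. R. Dorfman and E. G. D. Cohen, Phys. Lett. **16**, 124 (1965); K. Kawasaki and I. Oppenheim, Phys. Rev. **139**, A1763 (1965).

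[10] E. Braaten and D. Zhang, Phys. Rev. A **73**, 042707 (2006).

[11] J. P. D'Incao, J. Wang, and V. E. Colussi, Phys. Rev. Lett. **121**, 023401 (2018).

[12] T. Enss, Phys. Rev. Lett. **123**, 205301 (2019); Y. Nishida, Ann. Phys. **410**, 167949 (2019); J. Hofmann, Phys. Rev. A **101**, 013620 (2020).
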